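\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\oW}{\overline{W}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tor}{\mathrm{tor}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Generic Kac--Moody groups and their root data]{Classifying spaces of generic Kac--Moody groups and their root data}
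\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $p$-completed classifying spaces of Kac--Moody groups with generic Cartan matrix, in every rank and at every prime, and compute their groups of self-equivalences. The answer is given by a root datum in which the Weyl group is replaced by a profinite completion. It follows that unstable Adams operations are not unique from rank three on, which answers a question of Foley. We also find, in every rank at least four, infinitely many non-isomorphic Kac--Moody groups whose classifying spaces are homotopy equivalent before any completion.
\end{abstract}

\maketitle

\section{Introduction}

The Kac--Moody group $K=K(A)$ of a generalized Cartan matrix $A=(a_{ij})$ of size $n$ is a simply connected topological group with a maximal torus $T$ of rank $n$ and a Weyl group $W$; we always use the unitary form \cite{KP,Ki1}. It is a compact Lie group when $W$ is finite. In that case root data classify the spaces $BK$ and their completions, and govern their self-equivalences \cite{JMO1,JMO2,Not,AG2}. For infinite $W$ these two problems were solved for $n=2$ by Aguad\'e--Ruiz \cite{AR} (see also \cite{ABKS}), and have remained open in higher rank. They are part of the program of extending the theory of $p$-compact groups to Kac--Moody groups \cite{Gr,Fo2}. Call $A$ and $K$ \emph{generic} if $n\geq 2$ and $a_{ij}a_{ji}\geq 4$ for all $i\neq j$; in rank two this just says that $W$ is infinite. Our aim is to solve both problems, at every prime, for generic groups of any rank (Theorems~\ref{mapthm} and~\ref{classthm}).

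One consequence concerns \emph{unstable Adams operations}, the self-maps which restrict on $BT$ to multiplication by a scalar, called the degree. They are unique up to homotopy for compact connected Lie groups \cite{JMO1} and in rank two \cite{AR}. Foley \cite{Fo1} and Kitchloo \cite{Ki2} constructed them in higher rank, and Foley asked whether they are still unique; see \cite[Question~4.4]{Fo1} and \cite[\S 1]{Fo2}, where degree zero is studied.

\begin{Th}\label{adamsthm}
Let $K$ be generic of rank at least $3$. For every prime $p$ and every $\lambda\in\Z_p^\times$, uncountably many homotopy classes of self-equivalences of $BK^\wedge_p$ are unstable Adams operations of degree $\lambda$. If $A$ is non-singular and not symmetrizable, then $BK$ itself has infinitely many homotopy classes of unstable Adams operations of each odd degree.
\end{Th}

To state the main results we need a suitable notion of root datum. The lattice $L=\pi_1(T)$ has a basis of simple coroots $h_i$, the simple roots satisfy $\alpha_j(h_i)=a_{ij}$, and the simple reflections are $s_i(x)=x-\alpha_i(x)h_i$. For generic $A$ the group $W$ is the free product of the groups $\langle s_i\rangle$.

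Fix a prime $p$, and put $q=p$ if $p$ is odd and $q=4$ if $p=2$. Let $\Gamma$ be the kernel of $W\to\GL(L/qL)$, and let $\hW$ be the completion of $W$ with respect to its normal subgroups of $p$-power index in $\Gamma$. This profinite group acts on $L_p=L\otimes\Z_p$, and its image in $\GL(L_p)$ is the closure $\oW$ of $W$. We call $\D_K=(\hW,L_p)$ the \emph{completed root datum}. The coroots need not be recorded, since $\Z_ph_i=\ker(1+s_i)$.

A \emph{morphism} $\D_K\to\D_{K'}$ is a pair $(\theta,\phi)$, consisting of a homomorphism $\theta:\hW\to\hW'$ and an isomorphism $\phi:L_p\to L'_p$ with $\phi w=\theta(w)\phi$ for $w\in\hW$. An element $g\in\hW'$ acts on morphisms by $(\theta,\phi)\mapsto(g\theta g^{-1},g\phi)$. We write $\Rep(\D_K,\D_{K'})$ for the set of orbits, and $\Out(\D_K)$ for the group of orbits of automorphisms. A map $BK^\wedge_p\to BK'^\wedge_p$ is \emph{toral} if its restriction to $BT^\wedge_p$ factors, up to homotopy, through an equivalence $BT^\wedge_p\to BT'^\wedge_p$.

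\begin{Th}\label{mapthm}
For generic $K$ and $K'$ there is a bijection
$$\Phi:[BK^\wedge_p,BK'^\wedge_p]_\tor\longrightarrow\Rep(\D_K,\D_{K'})$$
on the homotopy classes of toral maps, compatible with composition. Every homotopy equivalence is toral, and so $\Out(BK^\wedge_p)\cong\Out(\D_K)$.
\end{Th}

The proof follows the strategy of Andersen--Grodal \cite{AG1} for $p$-compact groups. They observed that the normalizer of a maximal torus has more automorphisms than the root datum, and that the right ones are those which preserve certain \emph{root subgroups}. We lift maps to a normalizer, as in \cite[Lem.~4.1]{AGMV}, and use root subgroups to decide which maps of normalizers extend. The new feature is that the normalizer seen by $BK^\wedge_p$ has component group $\hW$, rather than $W$ or $\oW$. The kernel of $\hW\to\oW$ is trivial in rank two and large in higher rank, and this is the source of Theorem~\ref{adamsthm}. Nevertheless the homotopy type can be read off from $\oW$.

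\begin{Th}\label{classthm}
For generic $K$ and $K'$ the following are equivalent.
\begin{enumerate}
\item $BK^\wedge_p\simeq BK'^\wedge_p$.
\item $\D_K\cong\D_{K'}$.
\item There are an isomorphism $\phi:L_p\to L'_p$ with $\phi\oW\phi^{-1}=\oW'$ and a permutation $\pi$ such that $\phi s_i\phi^{-1}$ is conjugate in $\oW'$ to $s'_{\pi(i)}$ for all $i$.
\end{enumerate}
\end{Th}

For example, suppose that $n\geq3$ and that $A$ is non-singular and not symmetrizable. Then $\oW=\SL^\pm(L_p)$ for almost all $p$ (see Section~\ref{sec-htpy}), and for odd $p$ all reflections in this group are conjugate. Any two such groups of the same rank therefore have the same completed classifying space at almost all primes.

Aguad\'e--Ruiz found non-isomorphic groups of rank two with the same integral classifying space, but there only finitely many groups share a homotopy type \cite[\S 6]{AR}. In higher rank even this fails. The reason is that the Weyl group of $BK$, in the sense of Rector \cite{Re}, can be an arithmetic group. Let $i:BT\to BK$ be the inclusion.

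\begin{Th}\label{intthm}\
\begin{enumerate}
\item Let $A$ be generic, non-singular, not symmetrizable, and of size at least $3$. An element $g\in\GL(L)$ satisfies $i\circ Bg\simeq i$ if and only if it lies in the closure of $W$ in $\GL(L_p)$ for every $p$. These elements form a subgroup of finite index in $\GL(L)$.
\item For every $n\geq4$ there are infinitely many generic Kac--Moody groups of rank $n$, pairwise non-isomorphic even as abstract groups, whose classifying spaces are all homotopy equivalent.
\end{enumerate}
\end{Th}

We do not treat non-generic matrices, and we do not obtain a complete classification of the uncompleted spaces $BK$.

\smallskip
\emph{Organization of the paper:} Section~\ref{sec-datum} contains the group theory of $\hW$, and Section~\ref{sec-norm} constructs the completed normalizer and the map $\Phi$. Theorems~\ref{mapthm} and~\ref{classthm} are proved in Section~\ref{sec-proofBC}. Section~\ref{sec-htpy} passes from $p$-adic to integral homotopies, and Section~\ref{sec-proofAD} deduces Theorems~\ref{adamsthm} and~\ref{intthm}.

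\smallskip
\emph{Notation:} All Kac--Moody groups below are generic, and objects attached to $K'$ carry a prime. We write $X=BK^\wedge_p$ for the Bousfield--Kan completion, and $\Out(X)$ for its group of homotopy classes of self-equivalences. Let $K_i\subseteq K$ be the compact connected Lie group with maximal torus $T$ and roots $\pm\alpha_i$; its commutator subgroup is $\mathrm{SU}(2)$. Let $N_i=N_{K_i}(T)$, and let $N$ be the group generated by the $N_i$, so that $N/T=W$. The group of elements of $T$ of order dividing $q$ is $E$. The closure of $\Gamma$ in $\hW$ is $\hG$, and $C\subseteq\hG$ is the kernel of $\hW\to\oW$.

\section{The completed root datum}\label{sec-datum}

In this section we show that conditions (2) and (3) of Theorem~\ref{classthm} are equivalent. We refer to \cite{RZ} for standard facts on profinite groups.

Since $s_i(h_i)=-h_i$, no conjugate of $s_i$ lies in $\Gamma$. Hence $\Gamma$ is free of finite rank, and $\hG$ is a free pro-$p$ group. Every open pro-$p$ subgroup $U$ of $\hW$ is the pro-$p$ completion of $W\cap U$. By Serre's theorem all subgroups of finite index in $\hW$ are open, so all homomorphisms from $\hW$ to profinite groups are continuous.

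Suppose that $\theta:W\to\hW'$ is compatible with an isomorphism $\phi:L_p\to L'_p$. Then $\theta(\Gamma)\subseteq\hG'$, so $\theta$ extends uniquely to $\hW$. A morphism $\D_K\to\D_{K'}$ is thus the same as an isomorphism $\phi$ together with elements $x_i=\theta(s_i)\in\hW'$ such that
\begin{equation}\label{relations}
x_i^2=1\quad\text{and}\quad x_i\phi=\phi s_i.
\end{equation}

\begin{lemma}\label{involutions}\
\begin{enumerate}
\item Let $U\subseteq\hG$ be open and normal in $\hW$, and let $\chi$ be the character of $G=\hW/U$ on $U^{\mathrm{ab}}\otimes\Q$. For $1\neq g\in G$, the number of $i$ such that the image of $s_i$ is conjugate to $g$ equals $2(1-\chi(g))/|C_G(g)|$.
\item If $p=2$, every involution in $\hW$ is conjugate to some $s_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Divide the Bass--Serre tree of $W$ by the free group $W\cap U$. The result is a connected graph with vertex set $G\sqcup\coprod_iG/\langle s_i\rangle$, on whose edges $G$ acts freely. Its first $\Z_p$-homology group is $U^{\mathrm{ab}}$. The Hopf trace formula gives $1-\chi(g)=\sum_i|(G/\langle s_i\rangle)^g|$. The $i$th term is $|C_G(g)|/2$ if $g$ is conjugate to $s_i$, and zero otherwise.

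(2) Let $x$ be an involution and $U$ as in (1). If $x$ were conjugate to no $s_i$ modulo $U$, then $W\cap U\langle x\rangle$ would be torsion free, and hence free. Its pro-$2$ completion $U\langle x\rangle$ would then be torsion free, which is absurd. The claim follows by compactness.
\end{proof}

The next lemma is a version of Gasch\"utz's lemma \cite{Ga} with prescribed conjugacy classes. The usual counting proof applies. Generation is meant in the topological sense.

\begin{lemma}\label{gaschutz}
Let $H\to\bar H$ be a surjection of profinite groups, and let $c_1,\dots,c_n$ be conjugacy classes of $H$ with images $\bar c_i$. Suppose that some tuple in $\prod c_i$ generates $H$. Then every tuple in $\prod\bar c_i$ which generates $\bar H$ lifts to a tuple in $\prod c_i$ which generates $H$.
\end{lemma}

\begin{proof}
Suppose first that $H$ is finite. Let $y\in\prod\bar c_i$ generate $\bar H$, and let $H_1\leq H$ map onto $\bar H$. Let $a(H_1,y)$ be the number of lifts of $y$ to $\prod(c_i\cap H_1)$, and let $b(H_1,y)$ be the number of those which generate $H_1$. Conjugation by $H_1$ permutes the fibers of $c_i\cap H_1\to\bar c_i$ transitively, so $a(H_1,y)$ is independent of $y$. Moreover $a(H_1,y)=\sum b(H_2,y)$, summed over the $H_2\leq H_1$ which map onto $\bar H$. By induction $b(H_1,y)$ is independent of $y$. By assumption $b(H,y)>0$ for one $y$, and hence for all.

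In general, for $U$ open and normal in $H$, consider the tuples in $\prod c_i$ which generate $H/U$ and agree with $y$ modulo the image of $U$. They form a closed set, which is non-empty by the finite case and decreases with $U$. Any point in the intersection of these sets will do.
\end{proof}

\begin{prop}\label{datumprop}
Conditions (2) and (3) of Theorem~\ref{classthm} are equivalent.
\end{prop}

\begin{proof}
Let $(\theta,\phi)$ be an isomorphism. Then $\theta(\hG)=\hG'$. By Lemma~\ref{involutions}(1), for every $U$ as in that lemma there is a permutation $\pi$ such that each $\theta(s_i)$ is conjugate to $s'_{\pi(i)}$ modulo $\theta(U)$. By compactness some $\pi$ gives conjugacy in $\hW'$. Projecting to $\oW'$ gives (3).

Conversely, assume (3). The elements $\phi s_i\phi^{-1}$ generate $\oW'$. By Lemma~\ref{gaschutz} they lift to conjugates $x_i$ of the $s'_{\pi(i)}$ which generate $\hW'$. These satisfy \eqref{relations}, and so define a morphism $(\theta,\phi)$ with $\theta$ surjective. By symmetry there is also a surjection $\hW'\to\hW$. A surjective endomorphism of a finitely generated profinite group is bijective, so $\theta$ is an isomorphism.
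\end{proof}

\section{The completed normalizer}\label{sec-norm}

In this section we recover a normalizer from the space $X$, and use it to define $\Phi$. We rely on three known facts about generic groups.
\begin{itemize}
\item[(K1)] The graph with vertex set $K/T\sqcup\coprod_iK/K_i$, in which $xT$ is joined to $xK_i$, is a tree. Equivalently, $K$ is the amalgam of the $K_i$ over $T$ \cite{KP}.
\item[(K2)] Up to homotopy, $BK$ is the union along $BT$ of the mapping cylinders of the maps $BT\to BK_i$ \cite[Thm.~4.2.4]{Ki1}. In particular it is simply connected and of finite type.
\item[(K3)] For a finite $p$-group $P$, the natural map
$$\coprod_\rho BC_K(\rho)^\wedge_p\to\map(BP,X)$$
is an equivalence, where $\rho$ runs over the conjugacy classes of homomorphisms $P\to K$ \cite{BrK}. The same holds for compact Lie groups \cite{DZ}.
\end{itemize}
Let $N_\Gamma\subseteq N$ be the preimage of $\Gamma$.

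\begin{lemma}\label{tree}\
\begin{enumerate}
\item Every finite subgroup of $K$ is conjugate into some $K_i$, and every closed abelian subgroup of $K_i$ is conjugate in $K_i$ into $T$.
\item If $x^{-1}Ex\subseteq T$ then $x\in N$. Hence $N_K(E)=N$ and $C_K(E)=N_\Gamma$.
\item If $P\subseteq K_i$ is non-abelian and $x^{-1}Px\subseteq K_j$, then $j=i$ and $x\in K_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A finite group acting on the tree fixes a vertex. A closed abelian subgroup of $K_i/Z(K_i)=\mathrm{SO}(3)$ is either contained in a torus or a four-group. The latter does not lift to an abelian subgroup, as the commutator subgroup of $K_i$ is $\mathrm{SU}(2)$.

(2) The neighbors of the vertex $K_i$ form the sphere $K_i/T$, on which $T$ acts by rotations through $\alpha_i$. Since $\alpha_i(h_i)=2$, the character $\alpha_i$ is non-trivial on $E$, so the neighbors fixed by $E$ are the two points of $N_i/T$. The fixed set of $E$ is connected and $N$ normalizes $E$. By induction on the distance from the vertex $T$, every fixed vertex $xT$ therefore has $x\in N$.

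(3) Edge stabilizers are abelian, so $P$ fixes only one vertex.
\end{proof}

An equivalence $X\to X'$ restricts on $BE$ to a map induced by a homomorphism $E\to K'$. This is injective, since by (K3) no non-trivial subgroup of $E$ gives a null map to $X$. By Lemma~\ref{tree}(1) we get $n\leq n'$, and by symmetry $n=n'$. Until the end of Section~\ref{sec-proofBC} we assume that $n=n'$.

Define the \emph{completed normalizer} by
$$B\N=\big((EN/N_\Gamma)^\wedge_p\big)_{h(W/\Gamma)}.$$
The map $BN\to X$ factors naturally as $BN\xrightarrow{\kappa}B\N\xrightarrow{\iota}X$. The group $\Gamma$ acts trivially on $H_*(BT;\F_p)$, so completion preserves the fibration $BT\to BN_\Gamma\to B\Gamma$. Moreover $B\Gamma^\wedge_p=K(\hG,1)$, as $\Gamma$ is free of finite rank \cite[II.5.1, IV.5.3]{BoK}. Thus
$$\pi_1(B\N)=\hW,\qquad\pi_2(B\N)=L_p,$$
with the given action, and the other homotopy groups vanish.

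For a group $H\supseteq E$, let $\map(BH,X')_\tor$ consist of the maps whose restriction to $BE$ is induced by an injective homomorphism. We use the same notation with target $(BK'_j)^\wedge_p$. Let $\map(BH,B\N')_\tor$ consist of the maps whose restriction to $BE$ is homotopic to a composite $BE\cong BE'\to B\N'$. When $T\subseteq H\subseteq N$, this says that the induced map on $\pi_2$ extends to an isomorphism $L_p\to L'_p$.

\begin{prop}\label{lift}
For $H=E$, $T$, $N_i$ or $N$, composition with $\iota'$ is an equivalence
$$\map(BH,B\N')_\tor\to\map(BH,X')_\tor.$$
Moreover, evaluation $\map(BE,B\N')_\tor\to B\N'$ is, up to homotopy, a principal $\Aut(E)$-covering.
\end{prop}

\begin{proof}
The space of pointed maps $BE\to K(L'_p,2)$ is homotopically discrete, with components $\operatorname{Hom}(E,L'\otimes\Z/p^\infty)$. So evaluation is a covering with fiber $\Iso(E,E')$. Its components are indexed by $\Iso(E,E')/W'$, and each is the covering $(BN'_{\Gamma'})^\wedge_p$ of $B\N'$ belonging to $\hG'$. An equivalence from this space to the component of $\rho:E\cong E'$ is induced by the homomorphism
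$$E\times N'_{\Gamma'}\to N'_{\Gamma'},\qquad(e,y)\mapsto\rho(e)y.$$
By Lemma~\ref{tree}, the set $\Iso(E,E')/W'$ also indexes the conjugacy classes of injections $E\to K'$, and their centralizer is $N'_{\Gamma'}$. The case $H=E$ now follows from (K3).

In the other cases $E$ is normal in $H$. Then $\map(BH,Z)_\tor$ is the space of sections of a fibration over $B(H/E)$ with fiber $\map(BE,Z)_\tor$, naturally in $Z=B\N',X'$. The claim follows.
\end{proof}

Taking $H=T$, we see that $f:X\to X'$ is toral exactly when its restriction to $BE$ is induced by an injection. In particular equivalences are toral. Taking $H=E$, we get
$$B\N\simeq\big(\map(BE,X)_\tor\big)_{h\Aut(E)},$$
with $\iota$ given by evaluation. After identifying $E$ with $(\Z/q)^n$, the right hand side is a functor of $X$ on toral maps. A toral map $f$ thus induces $f_\N:B\N\to B\N'$ with $\iota'f_\N\simeq f\iota$. The map $\pi_2(f_\N)$ is an isomorphism, because $f$ is injective on $E$. We define
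$$\Phi(f)=(\pi_1(f_\N),\pi_2(f_\N))\in\Rep(\D_K,\D_{K'}).$$
This is compatible with composition. At the prime $2$ we need one more comparison.

\begin{prop}\label{local}
Let $p=2$ and $Y_j=(BK'_j)^\wedge_2$. For $H=N_i$ or $K_i$, the map
$$\coprod_j\map(BH,Y_j)_\tor\to\map(BH,X')_\tor$$
is an equivalence.
\end{prop}

\begin{proof}
A map in either space is injective on every finite $2$-subgroup $P$ of $H$. To see this we may assume that $E\subseteq P\subseteq N_i$. The kernel is then a normal subgroup of $P$ meeting $E$ trivially. It centralizes $E$, so it lies in $T$, and it is trivial since $E$ contains all involutions of $T$.

For a non-abelian finite $2$-group $P$, Lemma~\ref{tree}(1),(3) and (K3) show that $\coprod_j\map(BP,Y_j)\to\map(BP,X')$ is an equivalence on the components of injections. A non-abelian $2$-toral group is approximated in mod $2$ homology by an increasing sequence of non-abelian finite $2$-subgroups. Passing to the limit gives the same statement for such groups, for maps which are injective on all finite $2$-subgroups. This covers $H=N_i$.

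By \cite[Thm.~1.4]{JMO1}, the space $BK_i$ is mod $2$ equivalent to a homotopy colimit of spaces $BQ$ over a connected category. Here $Q$ runs through the $2$-toral subgroups for which $N_{K_i}(Q)/Q$ is finite and has no non-trivial normal $2$-subgroup. No such $Q$ is abelian. Otherwise we could assume $Q\subseteq T$ by Lemma~\ref{tree}(1), finiteness would force $Q=T$, and $N_i/T$ has order $2$. Taking homotopy limits gives the case $H=K_i$.
\end{proof}

\section{Proofs of Theorems~\ref{mapthm} and~\ref{classthm}}\label{sec-proofBC}

We first recall what is needed about root subgroups. Let $p=2$, and let $\breve T\subseteq\breve N_i$ be the discrete approximations of $T\subseteq N_i$. The root subgroup of $\breve N_i$ is its intersection with the commutator subgroup $\mathrm{SU}(2)$ of $K_i$. An isomorphism between the $\Z_2$-root data of $K_i$ and $K'_j$ is just an isomorphism $\phi:L_2\to L'_2$ with $\phi s_i=s'_j\phi$. The following are special cases of results of Andersen--Grodal.
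\begin{itemize}
\item[(R1)] Every such $\phi$ extends to an isomorphism $\breve N_i\to\breve N'_j$ which preserves root subgroups, uniquely up to conjugation by $\breve T'$ \cite[\S 1 and Prop.~3.5]{AG1}.
\item[(R2)] Every equivalence $(BK_i)^\wedge_2\to Y_j$ lifts to an isomorphism $\breve N_i\to\breve N'_j$, unique up to conjugation, and this lift preserves root subgroups \cite[\S\S 1, 4]{AG1}.
\item[(R3)] Homotopy classes of such equivalences correspond bijectively to the maps $\phi$ modulo $\langle s'_j\rangle$ \cite[Thm.~1.2]{AG2}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{mapthm}]
Only the bijectivity of $\Phi$ remains to be shown. We proceed in four steps.

\emph{Step 1: Coverings of the mapping spaces.} By Proposition~\ref{lift}, evaluation gives a map $\map(BT,X')_\tor\to B\N'$. Pulling back the universal covering of $B\N'$, we get a principal $\hW'$-covering $M(H)$ of $\map(BH,X')_\tor$ for each of $H=T,N_i,K_i,K$. Since $BT$ is simply connected,
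\begin{equation}\label{MT}
M(T)\simeq\Iso(L_p,L'_p)\times K(L'_p,2).
\end{equation}
By (K2), $M(K)$ is the homotopy fiber product of the $M(K_i)$ over $M(T)$. The components of $M(T)$ are simply connected. Hence $\pi_0M(K)$ is the fiber product of the sets $\pi_0M(K_i)$ over $\Iso(L_p,L'_p)$.

A point of $M(N_i)$ amounts to a map $BN_i\to B\N'$ together with a homotopy class of paths between base points. Its effect on $\pi_1$ and $\pi_2$ is a pair $(x,\phi)$ with $x^2=1$ and $x\phi=\phi s_i$. Let $R_i$ be the set of all such pairs. Write $B\N'_x$ for the covering of $B\N'$ belonging to $\langle x\rangle$. The part of $M(N_i)$ over $(x,\phi)$ is then the space of maps $BN_i\to B\N'_x$ over $B\Z/2$ which induce $\phi$ on the fibers. We claim that the $\hW'$-equivariant composite
\begin{equation}\label{claim}
\pi_0M(K_i)\to\pi_0M(N_i)\to R_i
\end{equation}
is a bijection.

\emph{Step 2: The claim for $p$ odd.} The fiber of $BN_i\to BK_i$ is $\mathbb{RP}^2$, so this map is a mod $p$ equivalence and the first map in \eqref{claim} is bijective. The part of $M(N_i)$ over $(x,\phi)$ is the homotopy fixed point space of an action of $\Z/2$ on $K(L'_p,2)$. It is non-empty and connected, since $H^3(\Z/2;L'_p)=H^2(\Z/2;L'_p)=0$.

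\emph{Step 3: The claim for $p=2$.} By Lemma~\ref{involutions}(2), every pair in $R_i$ is a translate of one of the form $(s'_j,\phi)$. For such a pair $B\N'_x\simeq(BN'_j)^\wedge_2$. The components of $M(N_i)$ over it therefore correspond to the isomorphisms $\Theta:\breve N_i\to\breve N'_j$ extending $\phi$, modulo conjugation by $\breve T'$. By (R1), exactly one of them preserves root subgroups. It suffices to show that $\pi_0M(K_i)\to\pi_0M(N_i)$ is injective, and that the class of $\Theta$ is in the image exactly when $\Theta$ preserves root subgroups.

Let $H=N_i$ or $K_i$. By Proposition~\ref{local}, restriction from $\map(BH,X')_\tor$ to $\map(BT,X')_\tor$ factors through $\coprod_j\map(BT,Y_j)_\tor$. The components of this space are copies of $BT'^\wedge_2$, which is simply connected. So the covering $M(H)$ is trivial, and $\hW'$ acts freely on $\pi_0M(H)$ with quotient $\coprod_j[BH,Y_j]_\tor$. We are thus reduced to studying the restriction map
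\begin{equation}\label{res}
[BK_i,Y_j]_\tor\to[BN_i,Y_j]_\tor.
\end{equation}

Let $f$ lie in the source. By the description of $M(N_i)$ above and Proposition~\ref{local}, its restriction to $BN_i$ is induced by an isomorphism $\breve N_i\to\breve N'_j$. The map $H^*(Y_j;\F_2)\to H^*(BN'_j;\F_2)$ is injective by transfer, so $f^*$ is injective. By (R3) the spaces $(BK_i)^\wedge_2$ and $Y_j$ are abstractly equivalent, so $f^*$ is bijective. Hence $f$ is an equivalence after completion. By (R3) it is determined by its restriction to $BT$, and so \eqref{res} is injective.

If the map induced by $\Theta$ extends over $BK_i$, then $\Theta$ preserves root subgroups by (R2). Conversely, suppose that $\Theta$ preserves root subgroups. Realize $\phi$ by an equivalence, using (R3). By (R2) and (R1) its lift is conjugate to $\Theta$, so it is the required extension. This proves the claim.

\emph{Step 4: Conclusion.} By Steps 1--3, the set $\pi_0M(K)$ consists of the tuples $(\phi,x_1,\dots,x_n)$ satisfying \eqref{relations}, that is, of the morphisms $\D_K\to\D_{K'}$. Dividing by $\hW'$ gives a bijection
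$$[X,X']_\tor=[BK,X']_\tor\cong\Rep(\D_K,\D_{K'}).$$
It agrees with $\Phi$, because $f_\N\kappa:BN\to B\N'$ is a lift of the restriction of $f$ to $BN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classthm}]
Each condition implies $n=n'$. By Theorem~\ref{mapthm}, $\Phi$ is a fully faithful functor on toral maps, and equivalences are toral. So (1) and (2) are equivalent. The rest is Proposition~\ref{datumprop}.
\end{proof}

\section{Integral homotopies on the maximal torus}\label{sec-htpy}

In this section $A$ is non-singular and not symmetrizable, and $n\geq3$. We write $\hW_p$, $\oW_p$ and $C_p$ to display the prime. By \eqref{MT},
\begin{equation}\label{torusmaps}
\pi_0\map(BT,BK^\wedge_p)_\tor=\oW_p\backslash\GL(L_p),\qquad\pi_1(\map(BT,BK^\wedge_p),i)=C_p.
\end{equation}
The goal is to show that the groups $C_p$ are large enough to remove the $\lim^1$ obstruction to assembling $p$-adic homotopies.

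We use two results on linear groups. First, $W$ acts irreducibly on $L\otimes\mathbb{R}$, is not virtually abelian, and preserves no non-zero symmetric form. By \cite{ADLM} it is therefore Zariski dense in $\SL^\pm_n$, and its subgroup $W^+$ of elements of determinant one is dense in $\SL_n$.

The second is strong approximation \cite[\S 5]{Nor} (see also \cite[Prop.~2.4]{LV}). Let $\mathbf G$ be a perfect $\Q$-group which is a semidirect product of a unipotent group and a connected, simply connected semisimple group. Then a finitely generated Zariski dense subgroup of $\mathbf G(\Z)$ has open closure in $\prod_p\mathbf G(\Z_p)$. In particular $\oW_p$ is open in $\SL^\pm(L_p)$ for all $p$, and equal to it for almost all $p$.

Let $P_m$ be the $m$th Postnikov section of $BK$, and put
$$\Pi_m=\pi_1(\map(BT,P_m),i).$$
Here $BT$ may be replaced by a finite skeleton. So $\Pi_m$ is a finitely generated nilpotent group, and completing or rationalizing $P_m$ has the same effect on $\Pi_m$ \cite[V.5, VI.7]{BoK}.

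\begin{prop}\label{ML}
For each $m$, the images of the maps $\Pi_{m'}\to\Pi_m$, $m'\geq m$, stabilize at a subgroup of finite index.
\end{prop}

The proof needs two lemmas. Put $S^k=H^{2k}(BT;\Z)=\operatorname{Sym}^k(L^*)$. The $S^k_\Q$, for $k>0$, are non-trivial, pairwise non-isomorphic, absolutely irreducible $\SL_n$-modules. By (K2) the map $BN\to BK$ is a rational equivalence. As $W$ is virtually free, we get
\begin{equation}\label{cohom}
H^{2k}(BK;\Q)=(S^k_\Q)^W=0\quad(k>0),\qquad H^{2k+1}(BK;\Q)=H^1(W;S^k_\Q).
\end{equation}
Choose homogeneous integral classes $u$, of degree $2k(u)+1$, which form a basis of the odd rational cohomology of $BK$ in degrees at most $m$. Put $V=\bigoplus_uS^{k(u)}$. Regarding $\gamma\in\Pi_m$ as a map $S^1\times BT\to P_m$, define a homomorphism
$$e:\Pi_m\to V,\qquad e(\gamma)=(\gamma^*u/[S^1])_u.$$

\begin{lemma}\label{abel}
The map $\Pi_m^{\mathrm{ab}}\to V$ induced by $e$ has finite kernel and cokernel.
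\end{lemma}

\begin{proof}
By \eqref{cohom}, the minimal Quillen model of $BK$ has all its generators in even degrees, and so has zero differential. Thus $\mathbb L=\pi_*(\Omega BK)\otimes\Q$ is a free Lie algebra concentrated in even degrees, and the kernel of the Hurewicz map to $H_{*+1}(BK;\Q)$ is $[\mathbb L,\mathbb L]$.

Since $BT$ has no odd cohomology, $i$ is rationally null. The Malcev Lie algebra of $\Pi_m$ is therefore
$$\bigoplus_{2k<m}S^k_\Q\otimes\mathbb L_{2k},\qquad[a\otimes x,b\otimes y]=ab\otimes[x,y]$$
(see, e.g., \cite{Be}), and $e$ is given by the Hurewicz map on the second factor. The multiplications $S^k\otimes S^l\to S^{k+l}$ are onto. Hence the commutator subalgebra is $\bigoplus S^k_\Q\otimes[\mathbb L,\mathbb L]_{2k}$, which is the kernel of the surjection $e$.
\end{proof}

\begin{lemma}\label{open}
The image of the composite $C_p\to(\Pi_m)^\wedge_p\to V\otimes\Z_p$ is open for all $p$, and is all of $V\otimes\Z_p$ for almost all $p$.
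\end{lemma}

\begin{proof}
Each $u$ vanishes on $BT$. In the Serre spectral sequence of $BN\to BW$ it therefore determines a class in $H^1(W;S^{k(u)})$, which we represent by a cocycle $z_u$. By \eqref{cohom} these classes are rationally independent.

Similarly $\iota^*u\in H^*(B\N;\Z_p)$ determines a cocycle on $\hW_p$ with values in $S^{k(u)}\otimes\Z_p$. We may choose it to extend $z_u$, and it is automatically continuous. The loop belonging to $c\in C_p$ is a map $S^1\times BT\to B\N$ which covers $c:S^1\to B\hW_p$ and is the completion on fibers. By naturality of the spectral sequence, $e(c)=(z_u(c))_u$ up to sign. Consider the homomorphism
$$W\to V\rtimes\GL(L),\qquad w\mapsto((z_u(w))_u,w).$$
By compactness, $e(C_p)$ is the intersection of $V\otimes\Z_p$ with the $p$-adic closure of its image.

By strong approximation it now suffices to show that the Zariski closure $\mathbf H$ of $W^+$ is all of $V_\Q\rtimes\SL_n$. The group $\mathbf H$ maps onto $\SL_n$, so $\mathbf H\cap V_\Q$ is a submodule. If it were proper, it would be killed by a non-zero equivariant map $V_\Q\to S^k_\Q$. By Schur's lemma this map is a linear combination of the coordinates with $k(u)=k$. The image of $\mathbf H$ in $S^k_\Q\rtimes\SL_n$ would then be a Levi complement, and so conjugate to $\SL_n$. The corresponding combination of the $z_u$ would be a coboundary on $W^+$, and hence on $W$. This contradicts their independence.
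\end{proof}

\begin{proof}[Proof of Proposition~\ref{ML}]
Let $J_p$ be the closure of the image of $C_p$ in $(\Pi_m)^\wedge_p$. By the two lemmas, $J_p$ has open image in the abelianization, and maps onto it for almost all $p$. The group $(\Pi_m)^\wedge_p$ is nilpotent, so $J_p$ is open, and is the whole group for almost all $p$.

Let $I$ be the image of $\Pi_{m'}$ in $\Pi_m$. Its closure $I_p$ in $(\Pi_m)^\wedge_p$ contains $J_p$, because the map from $C_p$ factors through $(\Pi_{m'})^\wedge_p$. Hence
$$[\Pi_m:I]=\prod_p[(\Pi_m)^\wedge_p:I_p]\leq\prod_p[(\Pi_m)^\wedge_p:J_p]<\infty.$$
The bound is independent of $m'$.
\end{proof}

\section{Proofs of Theorems~\ref{adamsthm} and~\ref{intthm}}\label{sec-proofAD}

\begin{proof}[Proof of Theorem~\ref{adamsthm}]
We begin with the $p$-adic statement, where $K$ is any generic group of rank $n\geq3$. Let $\Gamma_k$ be the kernel of $W\to\GL(L/q^kL)$, and $\hG_k$ its closure in $\hW$. Then $\hG_k$ is a free pro-$p$ group of rank $1+(n/2-1)|W/\Gamma_k|$, and this tends to infinity with $k$. On the other hand $\hG_k/C$ is a $p$-adic Lie group of dimension at most $n^2$. So for large $k$ the image of $C$ in $\hG_k^{\mathrm{ab}}\otimes\Q$ is non-zero.

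Choose an irreducible $\Q_p[W/\Gamma_k]$-quotient $F$ of this module in which $C$ has non-zero image. The equivariant homomorphism $\hG_k\to F$ extends to a continuous cocycle $z:\hW\to F$. Then $z(C)$ spans $F$, and the class of $z$ in $H^1(W;F)$ is non-zero.

Let $C^0$ be the intersection of $C$ with the Frattini subgroup of $\hG$; it is open in $C$. For $c=(c_1,\dots,c_n)\in(C^0)^n$, define $\theta_c(s_i)=c_is_ic_i^{-1}$. This endomorphism of $\hW$ is the identity modulo the Frattini subgroup of $\hG$. It is therefore surjective, and hence an automorphism. By Theorem~\ref{mapthm}, $(\theta_c,\lambda)$ corresponds to a self-equivalence of $X$, which is an Adams operation of degree $\lambda$.

If two of these are homotopic, then the maps $\theta_c$ are conjugate by an element of $C$, so the cocycles $z\theta_c$ are cohomologous. Now
$$z\theta_c(s_i)=z(s_i)+(1-s_i)z(c_i),$$
and every cocycle $W\to F$ has the form $s_i\mapsto(1-s_i)v_i$. Hence the classes $[z\theta_c]-[z]$ fill an open subgroup of the non-zero $\Q_p$-vector space $H^1(W;F)$. So there are uncountably many of them.

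Now let $A$ be non-singular and not symmetrizable. By \eqref{cohom},
$$\dim H^7(BK;\Q)=n\Big(\binom n2+1\Big)-\binom{n+2}3=\frac{n(n-1)(n-2)}3>0.$$
By Mayer--Vietoris, this group is the sum of the images of the coboundary maps $\delta_j:H^6(BT;\Q)\to H^7(BK;\Q)$ of the $n$ cylinders in (K2). Choose $j$ with $\delta_j\neq0$, and a basis class $u$ of degree $7$.

For $\gamma\in\pi_1(\map(BT,BK),i)$, let $f_\gamma$ be the map obtained from the identity of $BK$ by inserting the loop $\gamma$ along the $j$th cylinder. Then $f_\gamma i=i$ and
$$f_\gamma^*u=u\pm\delta_j(\gamma^*u/[S^1]).$$
The group $\pi_1(\map(BT,BK),i)$ maps onto $\lim\Pi_m$. By Proposition~\ref{ML} its image in $\Pi_7$ has finite index. By Lemma~\ref{abel}, the class $f_\gamma^*u$ therefore takes infinitely many values.

For odd $\lambda$, each $BK_i$ has an Adams operation of degree $\lambda$ \cite{JMO2}. By (K2) these glue to an Adams operation $\psi$ on $BK$, which is a rational equivalence by Mayer--Vietoris. The maps $f_\gamma\psi$ are Adams operations of degree $\lambda$, and they induce infinitely many different maps on $H^7(BK;\Q)$.
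\end{proof}

\begin{proof}[Proof of Theorem~\ref{intthm}]
(1) By \eqref{torusmaps}, the maps $i\circ Bg$ and $i$ are homotopic in $BK^\wedge_p$ exactly when $g\in\oW_p$. This shows that the condition is necessary. Suppose that it holds for all $p$. The map
$$[BT,P_m]\to\prod_p[BT,(P_m)^\wedge_p]$$
is injective \cite[VI.8.1]{BoK}, so the two maps are homotopic in every $P_m$. The classes in $[BT,BK]$ which agree with $i$ in every $P_m$ are enumerated by $\lim^1\Pi_m$ \cite[IX.3.1]{BoK}. This set is trivial by Proposition~\ref{ML}, and so $i\circ Bg\simeq i$. The finiteness of the index follows from strong approximation.

(2) The matrix
$$A^\circ=\begin{pmatrix}2&-3&-2\\-3&2&-2\\-2&-3&2\end{pmatrix}$$
is generic and has determinant $-60$. It is not symmetrizable, since its two cyclic products are $-12$ and $-18$. For $t\geq5$, extend it to a generic matrix $A_t$ of size $n$ by setting, for $j\geq4$,
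$$(a_{j1},a_{j2},a_{j3})=(-2-2t,\,3-t,\,2-18t),\qquad(a_{1j},a_{2j},a_{3j})=(-t,\,-t,\,1-8t),$$
and $a_{jk}=-2$ for distinct $j,k\geq4$. We show that the homotopy type of $BK(A_t)$ is periodic in $t$, while infinitely many isomorphism types of groups occur in each residue class.

Let $L^\circ$ be the span of $h_1,h_2,h_3$, with dual basis $h_1^*,h_2^*,h_3^*$. Put
$$x=4h_1+4h_2-h_3,\qquad\eta=-h_1^*-h_2^*-8h_3^*.$$
Then $\eta(x)=0$, so $g_t(y)=y+t\eta(y)x$ defines a homomorphism $\Z\to\SL(L^\circ)$. Set
$$v_t=g_t(-h_1)=-h_1+tx,\qquad\xi_t=h_3^*\circ g_t^{-1}=h_3^*+t\eta.$$
One checks that $\xi_t(v_t)=0$, and that $\alpha_i(v_t)=a_{ji}$ and $\xi_t(h_i)=a_{ij}$ for $i\leq3<j$.

For $j\geq4$ put $y_j=h_j-v_t$, and let $L^1$ be the span of these elements. This identifies the lattice of $K(A_t)$ with $L^\circ\oplus L^1$ for all $t$. The roots $\alpha_1,\alpha_2,\alpha_3$ vanish on $L^1$. For $j,k\geq4$ we have
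$$h_j=v_t+y_j,\qquad\alpha_j|_{L^\circ}=\xi_t,\qquad\alpha_j(y_k)=a_{kj}.$$
By (K2), $BK(A_t)$ is therefore the homotopy pushout of a diagram
$$BK(A^\circ)\times BT^1\longleftarrow BT\longrightarrow Z_t,$$
where $T^1=L^1\otimes S^1$ and $Z_t$ is the union of the cylinders with $j\geq4$. The left hand map does not depend on $t$.

For $j\geq4$, the automorphism $g_d\oplus1$ of $L$ carries the pair $(h_j,\alpha_j)$ for the parameter $t$ to the pair for $t+d$. It thus extends to isomorphisms of the groups $K_j$, and to an equivalence $Z_t\to Z_{t+d}$. By part (1), applied to $A^\circ$, we can choose $d>0$ such that precomposition with $B(g_d\oplus1)$ does not change the homotopy class of the left hand map. Hence $BK(A_t)\simeq BK(A_{t+d})$ for all $t\geq5$.

It remains to distinguish the groups. By Lemma~\ref{tree}, an abstract isomorphism $K\to K'$ can be adjusted by a conjugation so as to take $E$ to $E'$. It then takes $N=N_K(E)$ to $N'$, and the largest divisible subgroup $T$ of $N$ to $T'$. So it induces an isomorphism $W\to W'$ compatible with the actions on the torsion of the tori, and hence preserving traces on $L$. Consequently the integer
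$$\mu(K)=\max_{i,j}\ \min_{w\in W}\ |\tr(ws_iw^{-1}s_j)-n+4|$$
is an invariant of the abstract group $K$, since the $s_i$ represent the conjugacy classes of involutions in $W$. It suffices to prove that $\mu(K(A_t))\geq t-3$.

We have
$$\tr(ws_1w^{-1}s_4)-n+4=(w\alpha_1)(h_4)\cdot\alpha_4(wh_1).$$
We may write $w=s_{i_r}\cdots s_{i_1}$, where consecutive terms of $i_0=1,i_1,\dots,i_r$ are distinct. Put $b_l=(w\alpha_1)(h_l)$ and $i=i_r$. We claim that
\begin{equation}\label{pingpong}
b_i\geq2,\qquad b_l\leq-\tfrac12|a_{li}|\,b_i\quad(l\neq i).
\end{equation}
This is clear for $r=0$. Applying $s_j$ with $j\neq i$ gives new values
$$b'_j=-b_j\geq\tfrac12|a_{ji}|b_i\geq b_i,\qquad b'_l=b_l-|a_{lj}|b'_j\quad(l\neq j).$$
Since $b_l\leq b_i\leq b'_j$ and $|a_{lj}|\geq2$, the claim follows by induction.

We also see that the positive coordinate never decreases, and that it is a lower bound for all the $|b_l|$. If some $i_k$ is at least $4$, then this coordinate is at least $t-3$ from the first such $k$ onwards. Otherwise $|b_4|\geq|a_{4i}|\geq t-3$ by \eqref{pingpong}. In both cases $|b_4|\geq t-3$. The same induction for the transposed matrix shows that $\alpha_4(wh_1)\neq0$. Hence $\mu(K(A_t))\geq t-3$, as required.
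\end{proof}

\end{document}
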